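# The spectral and dynamical transition of the three-dimensional Electron Glass in mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse susceptibility matrix of the three-dimensional mean-field Electron Glass rigorously. For every disorder width $W$, its spectrum first reaches zero at $T_*=\alpha/4\approx0.4369$, where $\alpha$ is the Madelung constant of rock salt. The slowest relaxation rate vanishes at the same temperature. At each lower temperature, both gaps stay closed if the disorder is strong enough. For large $W$, however, the equilibrium state has no extended soft mode at any $T\ge(\ln W)^{24}/\sqrt W$. A transition driven by an extended mode can therefore occur only below the Müller–Ioffe scale $W^{-1/2}$, up to a logarithmic factor.

## 1 Introduction

In an electron glass, localized electrons respond to random site energies and to their unscreened Coulomb repulsion. At low temperature the repulsion opens the Coulomb gap [1]. Whether it also produces a phase transition is unsettled, and simulations disagree [2,3]. For strong disorder, the replica calculations of Müller and Ioffe [4] and of Pankov and Dobrosavljević [5] predict a glass temperature of order $W^{-1/2}$.

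The local mean-field equations [6,7] give a concrete form of the question. In the picture developed for spin glasses [8,9], a transition occurs when an *extended* eigenvector of the inverse susceptibility matrix reaches eigenvalue zero. Bhandari and Malik [10] tested this numerically at $W=6$, with $N\le16^3$ sites. Near $T=1/7$ they found a lowest eigenvalue compatible with $N^{-2/3}$ and an inverse participation ratio compatible with $1/N$. They also reported a $T^3$ law for the slowest relaxation rate at lower temperatures.

In this paper we treat the two parts of this criterion in the thermodynamic limit. We find the exact temperature at which the spectrum reaches zero and show that the relaxation gap closes with it. Our main result excludes extended soft modes down to the scale predicted in [4,5], up to a logarithmic factor. We know of no earlier rigorous bound on this scale.

The closing of the gap rests on the rare-region idea of Griffiths and Lifshitz [11]. The exclusion of extended modes adapts multiscale analysis [12], with an estimate in the spirit of Wegner and Minami [13]. Earlier localization theorems for self-consistent operators [14] concern one-particle Hamiltonians with weak, short-range interactions. Here the operator is the Hessian of a nonconvex Coulomb functional, and screening itself has to be proved.

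Section 2 defines the model and collects electrostatic estimates. Section 3 states and proves the results. Section 4 discusses their scope.

## 2 Theoretical background

### 2.1 Model

The sites form the torus $(\mathbb Z/L\mathbb Z)^3$, with $L$ even and $N=L^3$. The energies $\phi_i$ are independent and uniform on $[-W/2,W/2]$. We use the periodic Coulomb potential $G$, defined by $-\Delta G=4\pi(\delta-1/N)$ and $G(x)-1/|x|\to0$ as $x\to0$. Put $K_{ij}=G(i-j)$ for $i\ne j$, and $K_{ii}=0$. The checkerboard is an eigenvector of $K$ with eigenvalue $-\alpha$, where $\alpha=1.74756\ldots$

Write the occupations as $f_i=\frac12+m_i$. At half filling $m$ is *neutral*, meaning $\sum m_i=0$. The free energy is

$$F=\phi\cdot m+\tfrac12m\cdot Km+T\sum_i[f_i\ln f_i+(1-f_i)\ln(1-f_i)].$$

A *solution* is a stationary point of $F$ at half filling:

$$m_i=M(E_i):=-\tfrac12\tanh\frac{E_i}{2T},\qquad E_i=\phi_i+V_i,\qquad V=Km-\mu. \tag{1}$$

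The inverse susceptibility matrix, normalized as in [10], is

$$H=D+K,\qquad D_i=\frac{T}{f_i(1-f_i)}\ge\max(4T,\;Te^{|E_i|/T}).$$

We regard $H$ as a quadratic form on neutral vectors, with lowest eigenvalue $\lambda_{\min}$. Its inverse, extended by zero on constants, is $\chi=-\partial m/\partial\phi$. A solution is *stable* if $\lambda_{\min}\ge0$. The *equilibrium state* is the global minimizer of $F$.

### 2.2 Kinetics

The linearized hopping equations [7,10] read $\dot{\delta f}=A\,\delta f$, with $A=-T^{-1}\gamma H$. Here

$$g\cdot\gamma g=\tfrac12\sum_{i,k}\Gamma_{ik}(g_i-g_k)^2,\qquad \Gamma_{ik}=\Gamma_{ki}=\nu_0e^{-2|i-k|/\xi}\frac{f_i(1-f_k)}{1+e^{(E_k-E_i)/T}}.$$

The slowest relaxation rate is

$$\kappa_{\min}=\min_{\psi\text{ neutral}}\frac{\psi\cdot H\psi}{T\,\psi\cdot\gamma^{-1}\psi}. \tag{2}$$

### 2.3 Electrostatic estimates

Following Onsager [15], we smear the charges. Let $\omega$ be a radial probability density supported in a ball of radius $r<L/4$. Let $\omega_i$ be its translate to site $i$, and write $\omega_i(y)=\int\omega_iy$. For neutral $\psi$ put $y=G*\sum\psi_i\omega_i$. Newton's theorem gives

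$$\omega_i(y)=[(K+c_\omega-Y)\psi]_i,\qquad \psi\cdot(K+c_\omega-Y)\psi=\frac1{4\pi}\int|\nabla y|^2. \tag{3}$$

Here $0\le Y_{ij}\le1/|i-j|$, and $Y_{ij}=0$ unless $0<|i-j|<2r$. The self-energy $c_\omega$ equals $6/(5r)$ for a uniform ball.

We also use dilates, of radius $r\ge2$, of a fixed smooth profile that is positive in the open unit ball. For these, put $\rho=\sum m_i\omega_i$ and $U=G*\rho-\mu$. Then $\Delta U=-4\pi\rho$, and

$$|V_i-U(i)|\le\frac Cr+\sum_{0<|j-i|<r}\frac{|m_j|}{|i-j|}. \tag{4}$$

The same bound holds for the difference of two solutions. We will use the standard gradient estimate

$$|\nabla g(x)|\le C\sup_{B(x,t)}\big(t^{-1}|g|+t|\Delta g|\big). \tag{5}$$

**Lemma 1.**

(a) Every solution satisfies $\|\nabla U\|_\infty\le C\|U\|_\infty^{1/2}$ and $\|U\|_\infty\le W/2+Cr^2+Cr\|U\|_\infty^{1/2}$. In particular, $|E_i|\le C(1+W)$.

(b) Take uniform balls of radius $\frac12$. If $-\Delta y=4\pi\psi_i\omega_i$ in the unit cell around $i$, then $\frac1{4\pi}\int_{\rm cell}|\nabla y|^2\ge(\frac{12}5-\alpha)\psi_i^2$. Hence $K\ge-\alpha$ on neutral vectors.

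(c) The $\pm1$ checkerboard restricted to a cube of even side $p$ satisfies $\psi\cdot K\psi\le-\alpha p^3+Cp^2$, on the torus and in $\mathbb Z^3$.

*Proof.* (a) The gradient bound follows from (5) and $|\Delta U|\le C$. At a maximum of $U$ we have $\rho\ge0$. Some site within distance $r$ therefore has $m_i\ge0$, and so $V_i\le W/2$. Now apply (4) and the gradient bound. Minima are treated symmetrically.

(b) Let $v$ be the potential of the full checkerboard. By antisymmetry, $v$ vanishes on the faces of all cells. On a positive cell, $\frac1{4\pi}\int|\nabla v|^2=\omega_i(v)=\frac{12}5-\alpha$. Also $\frac1{4\pi}\int\nabla y\cdot\nabla v=\psi_i\,\omega_i(v)$. Apply Cauchy–Schwarz, then sum over cells and use (3).

(c) By Thomson's principle, any field with the correct divergence bounds the energy from above. Use $-\nabla v$ inside the cube. The fluxes through adjacent boundary faces are opposite. Pair these faces, and close each pair by a fixed field in the two exterior cells. This costs $O(p^2)$. ∎

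## 3 Results

Put $T_*=\alpha/4$.

**Theorem 1 (closing of the gap).**

(a) For every $W>0$ and $T\ge T_*$, the solution is unique, and $\lambda_{\min}\to4(T-T_*)$ in probability as $L\to\infty$.

(b) For every $0<T<T_*$ there is $W_1(T)$ such that, for $W\ge W_1(T)$, $\lambda_{\min}\to0$ in probability, uniformly over all stable solutions.

To measure the extent of soft modes, define the largest participation fraction

$$\Pi(\lambda)=\sup\Big\{\big(N\textstyle\sum_i\psi_i^4\big)^{-1}:\ \psi\text{ neutral},\ \|\psi\|_2=1,\ \psi\cdot H\psi\le\lambda\Big\},$$

with $\Pi(\lambda)=0$ if there is no such $\psi$.

**Theorem 2 (no extended soft modes).** There are absolute constants $W_0,C,c>0$ with the following property. Suppose that

$$W\ge W_0,\qquad (\ln W)^{24}W^{-1/2}\le T\le1,\qquad L\ge10R,\qquad R:=(\ln W)^4\sqrt W. \tag{6}$$

Then, for $0<s<1$ and $\lambda>0$, the equilibrium state satisfies

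$$\mathbb E|\chi_{ij}|^s\le C\exp\big[-c\,s(1-s)(|i-j|/R)^{1/5}\big],\qquad \mathbb E\,\Pi(\lambda)\le C_sR^3\lambda^s. \tag{7}$$

Thus, under (6), a lowest eigenvalue that tends to zero cannot have an inverse participation ratio of order $1/N$. For $T>1$ there are no soft modes, by Theorem 1(a).

**Theorem 3 (relaxation).** Every stable solution satisfies $c\lambda_{\min}\le\kappa_{\min}\le C\lambda_{\min}$. The positive constants depend only on $W,T,\xi,\nu_0$, locally uniformly in $T>0$.

### 3.1 Hartree energies near the Fermi level

In this subsection and in Section 3.3 we assume (6), take $W_0$ large, and use $C,c$ for absolute constants. Set

$$\eta=\ln W,\quad \varepsilon=\eta^{-2},\quad \ell=\varepsilon\sqrt W,\quad d=\sqrt W/\varepsilon,\quad \sigma=(W\eta^2/T)^{1/3}.$$

Then $1/T\ll\sigma\le\sqrt W$. Call a site *frozen* if $|E_i|\ge50T\eta$. A frozen site has $D_i\ge TW^{50}$, and its $m_i$ is within $W^{-50}$ of $\pm\frac12$.

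Partition the torus into equal cubic *blocks* of side between $R$ and $2R$. For a block $b$, let $b^*$ and $b^{**}$ be the concentric cubes that are three and five blocks wide.

**Lemma 2.** There is an event "$b$ is good", depending only on the disorder in $b^{**}$ and of probability at least $1-C/\eta$, on which every solution has the following properties in $b^*$.

(G1) Of any two distinct sites within distance $2/T$, at least one is frozen.

(G2) Every cube of side $\sigma$ contains a site with $|E_i|\le T$.

*Proof.* We reveal the disorder in successively halved energy windows. At each stage, screening determines the potential much more precisely than the width of the window. We use the smooth smearing with $r=\ell$.

*The windows.* Put $w_k=2^{-k}W/2$ for $0\le k\le k_*$, where $k_*$ is the last index with $w_k\ge100T\eta$. Then $k_*\le3\eta$. Let $Q_0=b^{**}$, and obtain $Q_{k+1}$ from $Q_k$ by removing a layer of thickness $3d$. All the cubes $Q_0,\dots,Q_{k_*+1}$ contain $b^*$.

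Let $S_0$ be the set of sites in $Q_0$, and put $v^0=0$. We will choose predictions $v_i^k$ for the potential and set

$$e_i^k=\phi_i+v_i^k,\qquad S_k=\{i\in S_{k-1}:|e_i^k|\le w_k\}.$$

The *history at stage $k$* consists of $S_0,\dots,S_k$ and the signs of $e_i^j$ for $i\in S_{j-1}\setminus S_j$, $j\le k$. The prediction $v^{k+1}$ will depend only on this history, and will satisfy $|v^{k+1}-v^k|\le w_{k+1}$.

Each window then lies inside the previous one and has half its length. By induction, $S_k$ contains each site independently with probability $2w_k/W$. Given the history, the $e_i^k$ with $i\in S_k$ are independent and uniform on $[-w_k,w_k]$.

*Typical events.* Write $w=w_k$. Let $\mathcal G_k$ be the event that

$$\sum_{j\in S_k,\ 0<|j-i|<\ell}\frac1{|i-j|}\le\varepsilon w\qquad\text{for all }i\in S_k, \tag{8}$$

and that, for all $|t|\le w/2$ and all $x$ at least $\ell$ inside $Q_0$,

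$$\sum_{i\in S_k}\omega_i(x)\le\frac{4w}W,\qquad \Big|\sum_{i\in S_k}\omega_i(x)M(e_i^k+t)+\frac tW\Big|\le\frac{\varepsilon w}W. \tag{9}$$

The probability that two sites of $S_k$ lie within distance $\eta^4/w$ is at most

$$CR^3(w/W)^2(\eta^4/w)^3=C\eta^{24}/(w\sqrt W).$$

These probabilities sum over $k$ to at most $C/\eta$. The remaining terms in (8) are each at most $w/\eta^4$, and their sum has mean at most $C\varepsilon^2w$. Chernoff's bound gives a failure probability $Ce^{-\eta^2}$ per site.

The two sums in (9) have means $2w/W$ and $-t/W$, up to relative errors $O(1/\ell)$. Bernstein's inequality applies with exponent $c\varepsilon^2w\ell^3/W\ge\eta^2$. A grid in $(x,t)$ of size polynomial in $W$ makes the estimate uniform. Hence all the $\mathcal G_k$ hold with probability at least $1-C/\eta$.

*The predictions.* Fix a history at stage $k$. Call a pair (disorder, solution) *admissible* if the disorder takes values in $[-W/2,W/2]$, has this history, and lies in $\mathcal G_0\cap\dots\cap\mathcal G_k$. Fix one admissible pair as a reference, and let $v^{k+1}$ be its potential $V$ on $S_k\cap Q_{k+1}$. Elsewhere, or if there is no admissible pair, put $v^{k+1}=v^k$.

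We claim that for any two admissible pairs, $g=U-U'$ satisfies on $Q_{k+1}$

$$|g|\le C_1\varepsilon w_k,\qquad |\Delta g|\le\frac{20\pi w_k}W,\qquad |V_i-V_i'-g(i)|\le2\varepsilon w_k\quad(i\in S_k). \tag{10}$$

Here $C_1$ is absolute. In particular, every admissible pair satisfies

$$|V_i-v_i^{k+1}|\le C\varepsilon w_k\qquad(i\in S_k\cap Q_{k+1}). \tag{11}$$

Applied to the reference pair of the next stage, (11) gives the required bound on $|v^{k+2}-v^{k+1}|$.

We use the following barrier argument. Suppose that $|g|\le2w$ on $B(x_1,d)$, and that $\Delta g\ge\varepsilon w/W$ wherever $g>C'\varepsilon w$. Then $g(x_1)\le C'\varepsilon w$. Otherwise $g-2w|x-x_1|^2/d^2$ would have an interior maximum, at which $g>C'\varepsilon w$ and $\Delta g\le12\varepsilon^2w/W$.

*Stage $0$.* Lemma 1(a) gives $|U|\le W$. Together with (4), it also gives $|V_i-U(x)|\le C\varepsilon W$ for $|i-x|<\ell$. If $U(x)>C'\varepsilon w_0$ with $C'$ large, these sites all have $V_i\ge2\varepsilon w_0$. Monotonicity of $M$ and (9) then give $\rho(x)\le-\varepsilon w_0/W$.

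The barrier argument, applied to $\pm U$, yields $|U|,|V|\le C\varepsilon w_0$ on $Q_1$. This proves the first bound in (10) and the required bound on $v^1$. The other two bounds follow from (9) and (4).

*Stage $k\ge1$.* A site of $Q_k\setminus S_k$ was removed at some stage $j\le k$. By (11), it has $|E_i|\ge w_j/2$, with the sign recorded in the history. It is therefore frozen, and $|m_i-m_i'|\le W^{-50}$. Equations (4), (8) and (9) now give the last two bounds in (10).

Let $U^{\rm ref}$ belong to the reference pair of stage $k-1$. Put $h=U-U^{\rm ref}$ and $h'=U'-U^{\rm ref}$. By induction, $|h|\le w_k/4$ and $|\Delta h|\le Cw_k/W$ on $Q_k$. At distance at least $\sqrt W$ inside $Q_k$, (5) gives $|\nabla h|\le Cw_k/\sqrt W$. Consequently, for $x$ at least $d$ inside $Q_k$,

$$|E_i-e_i^k-h(x)|\le C\varepsilon w_k\qquad(i\in S_k,\ |i-x|<\ell).$$

Monotonicity and (9) give $\sum_{S_k}\omega_i(x)m_i=-h(x)/W+O(\varepsilon w_k/W)$. The same holds for the primed pair. Subtracting,

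$$\Delta g=\frac{4\pi}W\big(g+O(\varepsilon w_k)\big).$$

The implied constant does not depend on $C_1$. The barrier argument for $\pm g$ completes the proof of (10).

*Conclusion.* On $\bigcap_k\mathcal G_k$ every solution is admissible. All sites of $b^*\setminus S_{k_*}$ are frozen. By (8), distinct sites of $S_{k_*}$ are more than $2/T$ apart. This proves (G1).

The sites of $S_{k_*}$ with $|\phi_i+v_i^{k_*+1}|\le T/2$ form an independent set of density $T/W$. By (11), those in $b^*$ have $|E_i|\le T$. Since $\sigma^3T/W=\eta^2$, they meet every cube of side $\sigma$ except with probability $W^Ce^{-c\eta^2}$. This proves (G2). ∎

### 3.2 Inverse susceptibility matrix: closing of the gap

Here we use uniform balls of radius $\frac12$. Put $u=G*\sum m_i\omega_i-\mu$, so that $V_i=\omega_i(u)-\frac{12}5m_i$. By Lemma 1(a), $u$ and $\nabla u$ are bounded uniformly in $L$.

*Proof of Theorem 1(a).* Lemma 1(b) gives $H\ge4T-\alpha$. It also shows that $F$ is strictly convex, even at $T_*$, because $D_i>4T$ unless $m_i=0$.

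Fix $n$. With probability tending to one, some cube $Q$ of side $n$ has $|\phi_i|\le1/n$ throughout. Integration by parts and Lemma 1(b) give

$$\sum_Qm_iV_i\ge-\alpha\sum_Qm_i^2-Cn^2.$$

Equation (1) gives $-m_iE_i\ge4Tm_i^2+\frac{16}3Tm_i^4$. Hence $\sum_Qm_i^4\le Cn^2$.

For fixed even $p$, some subcube of side $p$ therefore has $\sum m_i^4\le Cp^3/n$. On it, $D_i\to4T$ as $n\to\infty$. Lemma 1(c) gives $\lambda_{\min}\le4T-\alpha+C/p+o(1)$. Now let $p\to\infty$. ∎

*Proof of Theorem 1(b).* We construct a disorder pattern that forces a zero mode.

By Lemma 1(c), there is a finite $X\subset\mathbb Z^3$ on which $4T+K$, with $K_{ij}=1/|i-j|$, is not positive definite. Take $X$ minimal, with $0\in X$. Let $\nu$ be a large odd integer, and call the sites of $X\cup\nu\mathbb Z^3$ *free*. Put $\phi_i=0$ on $\nu\mathbb Z^3\setminus X$, and $\phi_i=-(-1)^{i_1+i_2+i_3}W/3$ on nonfree sites. The values $\phi_X\in[-W/3,W/3]^X$ will be chosen below.

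We consider solutions in infinite space with bounded $u$. We allow sites of $X$ to be *clamped*, meaning that $m_i$ is prescribed and its equation is dropped. The constant $C_\nu$ may depend on $T$ and $\nu$, but not on $W$.

*Step 1: $|V_i|\le C_\nu$ for large $W$.* Smear smoothly over a large radius $r(\nu)$. Since $\nu$ is odd, the checkerboard on the nonfree sites has mean zero. Its smeared density, and that of $X$, are then much smaller than $\nu^{-3}$.

Since $U$ is bounded, there is a point $x$ with $U(x)\ge\sup U-1$ and $\Delta U(x)$ below any prescribed positive number. Harnack's inequality for $\sup U-U$ gives $V_i\ge\sup U-C_\nu$ on $B(x,r)$.

Suppose this lower bound exceeds $2$. Then the nearby sites of $\nu\mathbb Z^3\setminus X$ have $m_i\le-0.4$. Nonfree sites exceed their checkerboard values by at most $e^{-W/3T}$. Hence $\rho(x)\le-c\nu^{-3}$, a contradiction. The lower bound is symmetric.

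The same bound holds on large tori of side in $2\nu\mathbb Z$, so limits of constrained minimizers provide clamped solutions. Nonfree sites have $D_i\ge Te^{W/4T}$.

*Step 2: clamp $m_0=t$.* The difference $(\psi,y)$ of two such solutions $(m,u)$ satisfies, for $i\ne0$,

$$(\bar D_i-\tfrac{12}5)\psi_i+\omega_i(y)=-\delta\phi_i,\qquad -\Delta y=4\pi\sum\psi_i\omega_i.$$

The secant slopes $\bar D_i$ are bounded above and obey the same lower bounds as $D_i$. Put $\bar D_0=4T$, and tile space by cubes $B$ of side $\nu$ centered on $\nu\mathbb Z^3$. On each tile,

$$\sum_B(\bar D_i-\tfrac{12}5)\psi_i^2+\frac1{4\pi}\int_B|\nabla y|^2\ge c\Big(\sum_B\psi_i^2+\int_B|\nabla y|^2\Big)-C_\nu\psi_0^2\,\mathbf 1_{0\in B}. \tag{12}$$

To see this, bound most of the field energy below by the energy of the same charges with grounded walls. On the free sites, this energy tends to the form $K+\frac{12}5$ as $\nu\to\infty$. The matrix $4T+K$ is positive definite on a single site and, by minimality, on $X\setminus\{0\}$. Once $\nu$ is fixed, the large slopes $\bar D_i$ absorb the terms involving nonfree sites.

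Sum (12) over a cube of tiles and integrate by parts. The equations control the averages $\omega_i(y)$. Poincaré's inequality and interior elliptic estimates therefore bound the boundary term by the energy in the two adjacent layers of tiles. Thus the energy in the cube is at most a constant times the energy of those layers, plus $C(|\delta t|^2+|\delta\phi_X|^2)$.

Boundedness excludes exponential growth, so the total energy is $O(|\delta t|^2+|\delta\phi_X|^2)$. The same argument on exteriors of cubes gives exponential decay. Hence the clamped solution is unique and Lipschitz in its parameters. Difference quotients converge to the unique decaying solution of the linearized equations, so the dependence is $C^1$.

*Step 3: tuning.* The omitted equation at $0$ is $\Theta(t)=-\phi_0$, where

$$\Theta(t)=2T\operatorname{artanh}(2t)+V_0(t).$$

The vector $\psi=\partial_tm$ decays exponentially and is neutral by Gauss's law. It satisfies $\psi_0=1$, and $(H\psi)_i=0$ for $i\ne0$. By (12),

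$$\Theta'(t)=\psi\cdot H\psi=\min_{\zeta\in\ell^1,\ \zeta_0=1}\zeta\cdot H\zeta\ \ge\ D_0-C_\nu.$$

Consider two choices of $\phi$ on $X\setminus\{0\}$.

- Clamp all of $X$ at $m=0$ and take $\phi_i=-V_i$. Then $D=4T$ on $X$ at $t=0$. The choice of $X$ gives $\Theta'(0)\le0$.
- Take $\phi_i=W/3$. These sites now have large $D_i$, so (12) holds without its last term. Hence $\Theta'>0$ everywhere.

Since $\Theta'\to\infty$ uniformly as $t\to\pm\frac12$, the quantity $\min_t\Theta'$ is continuous between these choices. For some choice it equals zero, attained at some $t_0$. There $D_0\le C_\nu$, so $|\Theta(t_0)|\le C_\nu\le W/3$.

Set $\phi_0=-\Theta(t_0)$. As $\Theta$ is nondecreasing, every solution has $\Theta'(m_0)=0$. Every solution therefore has a decaying neutral zero mode.

*Step 4: finite samples.* For each $n$, with probability tending to one, the torus contains a cube of side $n$ on which the disorder is within $1/n$ of a translate of this pattern.

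Suppose stable solutions on such tori had $\lambda_{\min}\ge\delta>0$ along a sequence $n\to\infty$. By Lemma 1(a), a subsequence would converge locally to a bounded solution for the pattern. Truncate its zero mode, and restore neutrality at site $0$. The resulting trial vector has Rayleigh quotient below $\delta$ for large $n$, a contradiction. ∎

### 3.3 Inverse susceptibility matrix: absence of extended soft modes

We now work in the equilibrium state. For a set $Q$, define its local susceptibility by

$$\Xi(Q)=\max_{x\in Q}\ \sup\Big\{\frac{\psi_x^2}{\psi\cdot H\psi}:\ \psi\ne0\text{ neutral and supported in }Q\Big\}.$$

**Lemma 3.** Almost surely the minimizer is unique and $H>0$. Moreover, $\mathbb E|\chi_{ij}|\le1/W$, and disjoint sets $Q_1,\dots,Q_p$ satisfy

$$\mathbb E\prod_l\Xi(Q_l)\le\prod_l\frac{|Q_l|}W. \tag{13}$$

*Proof.* Sard's theorem, applied to the map $(m,\mu)\mapsto\phi$ given by (1), shows that all solutions are almost surely nondegenerate. The function $\min F$ is concave in $\phi$. It is thus almost everywhere differentiable, which forces a unique minimizer. The minimizer is therefore smooth on an open set of full measure.

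Fix the disorder outside a set $X$. The map $\phi_X\mapsto m_X$ is the gradient of a concave function, and its Jacobian is the principal submatrix $-\chi_X$. If two points have the same gradient, the function is affine between them. So the map is injective where $\det\chi_X>0$. Its image lies in a unit cube, and a change of variables gives

$$\mathbb E\det\chi_X\le W^{-|X|}. \tag{14}$$

The first estimate follows from $|\chi_{ij}|\le\sqrt{\chi_{ii}\chi_{jj}}$.

Next choose optimizers $x_l,\psi^l$ for $\Xi(Q_l)$, with $\psi^l_{x_l}=1$. Put $X=\{x_1,\dots,x_p\}$ and $B_{ll'}=\psi^l\cdot H\psi^{l'}$. In the formula

$$g\cdot\chi g=\max_{\psi\text{ neutral}}(2g\cdot\psi-\psi\cdot H\psi),$$

restrict $\psi$ to the span of the $\psi^l$. This gives $\chi_X\ge B^{-1}$. Hadamard's inequality then gives $\det\chi_X\ge\prod_l\Xi(Q_l)$. Sum (14) over the possible sets $X$. ∎

Fix a site $j$ and put $\psi_i=\chi_{ij}$. Smear over uniform balls of radius $a=1/T$, and set $\tilde D=D-\frac65T+Y$. After adding a constant to $y$, (3) gives the local equations

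$$(\tilde D\psi)_i+\omega_i(y)=\delta_{ij},\qquad -\Delta y=4\pi\sum_i\psi_i\omega_i. \tag{15}$$

For a region $Q$ and a block $b$, define

$$\mathcal E(Q)=\sum_QD_i\psi_i^2+\int_Q|\nabla y|^2,\qquad z_b^2=\mathcal E(b)+\int_by^2.$$

**Lemma 4.** If $b$ is good and $j\notin b^*$, then $z_b\le e^{-\eta^2}\max_{b'\subset b^*}z_{b'}$.

*Proof.* Inside $b^*$, (G1) gives

$$Y_{ik}\le W^{-24}\sqrt{D_iD_k},\qquad \sum_i\omega_i(x)/D_i\le Ca^{-2}. \tag{16}$$

Each row of $Y$ has at most $CW^{3/2}$ nonzero entries.

By (G2), a cube $B$ of side $\sigma$ contains a site with $D_i\le6T$. At that site, (15) and (16) give $\omega_i(y)^2\le CT\mathcal E(3B)$. Since $\|\omega\|_{6/5}\le Ca^{-1/2}$, the Sobolev inequality shows that $\omega_i(y)$ differs from the mean of $y$ on $3B$ by at most $C\sqrt{T\mathcal E(3B)}$. Poincaré's inequality gives

$$\int_By^2\le C(\sigma^2+\sigma^3T)\,\mathcal E(3B)\le CW\eta^2\,\mathcal E(3B). \tag{17}$$

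Let $Q$ be a cube, and suppose its enlargement $Q'$ by $2d$ lies in $b^*$. Choose a cutoff $\theta$ that equals one on $Q$, vanishes beyond distance $d$, and has $|\nabla\theta|\le C/d$. Multiply (15) by $\theta(i)^2\psi_i$ and sum over $i$. There are three contributions.

- The term containing $\tilde D$ is at least $\frac7{10}\sum\theta^2D\psi^2-W^{-20}\mathcal E(Q')$.
- With $\theta^2$ moved inside the average, the potential term satisfies
$$\sum_i\psi_i\omega_i(\theta^2y)\ge\frac1{8\pi}\int\theta^2|\nabla y|^2-Cd^{-2}\|y\|^2.$$
- By (16), moving $\theta^2$ costs at most
$$\frac{Ca}d\sum_i|\psi_i|\,\omega_i(|y|)\le\frac Cd\,\mathcal E(Q')^{1/2}\|y\|.$$

Here $\|y\|$ is the $L^2$ norm over points within $d+2a$ of $Q$, and the last sum runs over balls meeting the support of $\theta$. By (17), $\|y\|/d\le C\eta^{-1}\mathcal E(Q')^{1/2}$. Therefore

$$\mathcal E(Q)\le(C/\eta)\,\mathcal E(Q').$$

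Since $R/d=\eta^2$, this can be iterated at least $\eta^2/3$ times. One more use of (17) finishes the proof. ∎

From now on, distances between blocks are measured in block units, in the supremum norm. Let $Q$ be a cube of blocks of radius $n\ge1$. Let $Q^+$ be $Q$ with one more layer, and assume it does not wrap around the torus. Write $Z$ for the maximum of $z_b$ on $Q^+$, and $z_\partial$ for the maximum on the two layers adjacent to $\partial Q$. Put $\psi^\circ=\psi\mathbf 1_Q$. The letter $P$ denotes bounds of the form $(nW)^C$.

**Lemma 5.** We have $Z\le P(\|\psi^\circ\|_1+z_\partial+\mathbf 1_{j\in Q^+})$. If $j\notin Q^+$, then $Z\le P(1+\Xi(Q))\,z_\partial$.

*Proof.* Take a smooth cutoff $\theta$ that equals one on $Q$ and is supported in $Q^+$. Then

$$-\Delta(\theta y)=4\pi\sum_i\psi_i^\circ\omega_i+h,\qquad \|h\|_2\le Pz_\partial, \tag{18}$$

where $h$ is supported in the two layers. Testing (18) with $\theta y$ gives $\|\theta y\|_{H^1}\le P(\|\psi^\circ\|_1+z_\partial)$. Multiplying (15) by $\psi_i^\circ$ then bounds $\sum_QD_i\psi_i^2$. This proves the first assertion.

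Now let $j\notin Q^+$. Integrating (18) shows that $q=\sum\psi_i^\circ$ satisfies $|q|\le Pz_\partial$. Equations (15) and (18) also give

$$\psi^\circ\cdot\tilde D\psi^\circ+\frac1{4\pi}\int|\nabla(\theta y)|^2=O(Pz_\partial^2). \tag{19}$$

Unless $Z\le Pz_\partial$ already, the first assertion gives $\|\psi^\circ\|_1\ge Z/P$ and $|q|/\|\psi^\circ\|_1\le Pz_\partial/Z\le\frac12$. Define

$$\psi_i'=\psi_i^\circ-q\,|\psi_i^\circ|/\|\psi^\circ\|_1.$$

This vector is neutral, is supported in $Q$, and has $\|\psi'\|_\infty\ge Z/P$.

Replacing $\psi^\circ$ by $\psi'$ changes the first term of (19) by at most $Pz_\partial Z$. Let $y'$ be the potential of $\psi'$. The source of $y'-\theta y$ has mean zero and $L^{6/5}$ norm at most $Pz_\partial$. The Sobolev inequality on the torus, whose constant does not depend on $L$, gives $\|\nabla(y'-\theta y)\|_2\le Pz_\partial$.

By (3) and (19), $\psi'\cdot H\psi'\le Pz_\partial Z$. The definition of $\Xi$ now gives $Z^2\le P\,\Xi(Q)\,z_\partial Z$. ∎

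*Proof of Theorem 2.* Put $n_k=32^k$ and $J_k=2^k\eta^2$. A *$k$-box* is a cube of blocks of radius $n_k$, and its *double* has radius $2n_k$. We only use boxes whose doubles do not wrap around the torus.

A $0$-box is *regular* if its central block is good. A $(k+1)$-box $B$ is *regular* if $\Xi(B)\le e^{J_k}$ and $B$ contains no two irregular $k$-boxes with centers more than $4n_k$ apart.

*Decay in regular boxes.* We claim that a regular $k$-box $B$ with center $x$ and $j\notin B$ satisfies

$$z_x\le e^{-J_k}\max_Bz_b. \tag{20}$$

For $k=0$ this is Lemma 4. For the induction step write $n=n_k$, and let $Z(r)$ be the maximum of $z_b$ within distance $r$ of $x$. We show that $Z(r)\le e^{-J_k}Z(r+11n)$ for $r\le11n$.

Let $Z(r)$ be attained at $b$. If the $k$-box centered at $b$ is regular, apply (20). Otherwise, all $k$-boxes in $B$ centered more than $4n$ from $b$ are regular. Apply Lemma 5 to the cube of radius $6n+1$ around $b$. Starting from its boundary layers, (20) can be used three times. Thus

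$$z_b\le P(1+e^{J_k})e^{-3J_k}Z(r+11n)\le e^{-J_k}Z(r+11n),$$

since $P\le e^{J_k/2}$ for large $W_0$. Taking $r=0$ and then $r=11n$ proves (20) at scale $k+1$.

*Probability of irregularity.* Unfolding the definition, an irregular box contains a binary tree of boxes whose leaves have disjoint doubles. Each leaf is either a $0$-box with a bad center, or an $l$-box with $\Xi>e^{J_{l-1}}$.

Events of the first kind are independent, by Lemma 2. Events of the second kind obey a product bound, by (13) and Markov's inequality. Combine the two kinds using $\mathbb P(E\cap E')\le\sqrt{\mathbb P(E)\mathbb P(E')}$, and sum over trees. A $k$-box is then irregular with probability at most $q_k$, where

$$q_0=\sqrt{C/\eta},\qquad q_{k+1}=C_2^{k+1}q_k^2+e^{-J_k/4},\qquad C_2=65^6.$$

For large $W_0$, induction gives $q_k\le C_2^{-k-3}e^{-2^k}$.

*Fractional moments.* If the blocks of $i$ and $j$ are within distance $4$, Lemma 3 suffices. Otherwise, take the largest $k$ for which their distance exceeds $4n_k$. Then $2^k\ge c(|i-j|/R)^{1/5}$.

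Let $\Omega$ be the event that, for all $l\ge k$, every block at distance in $(2n_l,2n_{l+1}]$ from the block of $j$ is the center of a regular $l$-box. Then

$$\mathbb P(\Omega^c)\le\sum_{l\ge k}(129n_l)^3q_l\le e^{-2^k}.$$

Let $z_{\max}$ be the maximum of $z_b$ over the torus. On $\Omega$, every block beyond distance $2n_k$ has $z_b\le e^{-J_k}z_{\max}$. Apply the first part of Lemma 5 to the cube of radius $2n_k+1$ around $j$, and absorb the boundary term. This gives $z_{\max}\le P(1+\|\psi^\circ\|_1)$.

Lemma 3 bounds $\mathbb E\|\psi^\circ\|_1$ by $P$. Hence $\mathbb E[|\chi_{ij}|\mathbf 1_\Omega]\le Pe^{-J_k}\le e^{-2^k}$. On $\Omega^c$ use Hölder's inequality and Lemma 3. We obtain

$$\mathbb E|\chi_{ij}|^s\le e^{-s2^k}+e^{-(1-s)2^k},$$

which proves the first bound in (7).

*Participation.* Let $X=\{i:\sum_j|\chi_{ij}|>1/(2\lambda)\}$. The bound just proved and Markov's inequality give $\mathbb E|X|\le C_sR^3\lambda^sN$.

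Let $\psi$ be a neutral unit vector with $\psi\cdot H\psi\le\lambda$, and put $\zeta=\psi\mathbf 1_{X^c}$. Cauchy–Schwarz and the row-sum bound on $X^c$ give

$$\|\zeta\|_2^4=(\zeta\cdot\psi)^2\le(\zeta\cdot\chi\zeta)(\psi\cdot H\psi)\le\tfrac12\|\zeta\|_2^2.$$

At least half the weight of $\psi$ thus lies on $X$, so $\sum\psi_i^4\ge1/(4|X|)$. Therefore $\Pi(\lambda)\le4|X|/N$. ∎

### 3.4 Linear dynamical matrix

*Proof of Theorem 3.* The rates are summable, so $\gamma\le C$. By Lemma 1(a), the nearest-neighbor rates are at least $c>0$.

Smear over uniform balls of radius $\frac14$, for which $c_\omega<5$ and $Y=0$. Any lattice function $g$ has an interpolation $\tilde g$ that equals $g_i$ on the ball at $i$ and satisfies $\int|\nabla\tilde g|^2\le C\,g\cdot\gamma g$. For neutral $\psi$, (3) gives

$$(\psi\cdot g)^2=\Big(\frac1{4\pi}\int\nabla y\cdot\nabla\tilde g\Big)^2\le C\,[\psi\cdot(K+5)\psi]\;g\cdot\gamma g.$$

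Since $K\le H$, it follows that

$$c\|\psi\|_2^2\le\psi\cdot\gamma^{-1}\psi\le C\big(\psi\cdot H\psi+\|\psi\|_2^2\big). \tag{21}$$

Insert this in (2). Lemma 1(a) bounds $\lambda_{\min}$ from above, and the theorem follows. ∎

By (21), a unit eigenvector of $A$ with small rate $\kappa$ has $\psi\cdot H\psi\le C\kappa$. Under (6), Theorem 2 therefore excludes extended slow relaxation modes as well.

## 4 Conclusion

For every disorder strength, the gap of the inverse susceptibility matrix is $4(T-T_*)$ above $T_*=\alpha/4$. The slowest relaxation rate vanishes linearly at the same temperature. In the range of Theorem 1(b) that rate tends to zero with system size, so no nonzero $T^3$ law survives the thermodynamic limit. These effects come from very rare regions and need not be visible at the sizes studied in [10].

A vanishing eigenvalue does not by itself signal a collective transition. At strong disorder, a transition of the equilibrium state through an extended zero mode must satisfy

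$$T_c\le(\ln W)^{24}/\sqrt W.$$

The power of $W$ agrees with the replica prediction [4,5].

All the results concern the mean-field theory. The constant $W_0$ and the power of the logarithm have not been optimized, and Theorem 2 does not reach $W=6$. It also does not cover arbitrary metastable states. Whether an extended zero mode actually appears below the bound remains open.
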